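\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\ints}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\title[Isomorphisms of metric ultraproducts]{On the isomorphism problem for metric ultraproducts of finite special linear groups}
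\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Metric ultraproducts of finite simple groups of unbounded rank are infinite simple groups, and it is an open problem to decide when two of them are isomorphic. We solve this problem for the groups $\PSL_n(q)$ with $n$ bounded by a power of $q$: two such metric ultraproducts are isomorphic as abstract groups if and only if, after a change of the dimensions by $o(n)$, the corresponding algebraic ultraproducts are isomorphic. The same holds for rank ultraproducts of matrix rings.

The main tool is a test in the rank metric. It is passed by a space of difference operators whose dimension is a positive proportion of $n^2$, and the matrices which almost pass it fall into well separated clusters. Fields of bounded size are not covered by our method.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Liebeck and Shalev \cite{LS}, an algebraic ultraproduct of non-abelian finite simple groups has a unique simple quotient, the metric ultraproduct with respect to the conjugacy length (see Stolz and Thom \cite{ST}). If the ranks are bounded, this is a finite group or a simple group of Lie type over a pseudofinite field \cite{Point}. If they are unbounded, one obtains the universal sofic groups and their linear relatives.

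Thom and Wilson \cite{TW} began to study which of these groups are isomorphic, and separated the alternating from the classical ones. Schneider \cite{Schneider} showed that a metric ultraproduct of classical groups over a fixed finite field determines this field and, up to a possible coincidence of the symplectic and orthogonal cases, the type. These results say nothing about the dimensions. For symmetric groups, Thomas \cite{Thomas} found many isomorphism types when the continuum hypothesis fails, and Alekseev and Thom \cite{AT} distinguished such ultraproducts without a set-theoretic assumption. To the best of our knowledge, no complete invariant has been available for the classical groups.

In this article we give such an invariant for the groups $\PSL_n(q)$ when $n$ is bounded by a fixed power of $q$. There are two evident reasons for two metric ultraproducts to be isomorphic: the dimensions may differ only by $o(n)$, or the algebraic ultraproducts may already be isomorphic. We prove that there is no other reason (see Theorem \ref{thm:groups}).

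The difficulty is that the metric ultraproduct does not see perturbations of rank $o(n)$, whereas we have to recover matrices of size comparable to $n$ entry by entry. In Section \ref{sec:operators} we encode such matrices as coefficient arrays of difference operators. We describe a rank condition, involving a bounded number of parameters, which all these operators satisfy and whose approximate solutions behave like elements of a skew field (see Lemma \ref{lem:test}). The proof adapts the error locator of Berlekamp and Welch \cite{BW}, as used by Polishchuk and Spielman \cite{PS} for testing polynomials in two variables. The general plan of finding exact finite structures inside a metric ultraproduct also underlies \cite{AT}.

In Section \ref{sec:rings} we use this test to classify rank ultraproducts of matrix rings (see Theorem \ref{thm:rings}). Finally, in Section \ref{sec:groups} we pass from groups to rings by means of \cite{LS} and a theorem of Golubchik \cite{Golubchik}.

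We do not settle the isomorphism problem in full. Our argument needs large fields (see Remark \ref{rmk:small}), and we do not treat the other classical types.

\section{Preliminaries}

In this section we fix our notation and collect some elementary facts.

\subsection{Algebraic and metric ultraproducts}

Let $\calU$ be an ultrafilter on a set $I$. For $i\in I$ let $K_i$ be a finite field with $q_i$ elements and $n_i$ a positive integer, and assume that $\lim_\calU n_i=\infty$. We write
$$
\bfK=\prod_\calU K_i,\qquad \bfM=\prod_\calU\M_{n_i}(K_i),\qquad \bfG=\prod_\calU\PSL_{n_i}(K_i)
$$
for the algebraic ultraproducts. For $a=(a_i)\in\bfM$ set $\rk(a)=\lim_\calU\rank(a_i)/n_i$. If $g\in\bfG$ is represented by matrices $g_i$, set
$$
\ell(g)=\lim_\calU\min_{z\in K_i^\times}\rank(zg_i-1)/n_i.
$$

\begin{definition}
The \emph{rank ultraproduct} $R$ is the quotient of $\bfM$ by the ideal $\{a\mid\rk(a)=0\}$. The \emph{metric ultraproduct} $G$ is the quotient of $\bfG$ by the normal subgroup $\{g\mid\ell(g)=0\}$. We say that \emph{the fields are large} if there is a positive integer $\kappa$ such that $n_i<q_i^\kappa$ for $\calU$-almost all $i$.
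\end{definition}

The functions $\rk$ and $\ell$ descend to $R$ and $G$. The conjugacy length is Lipschitz equivalent to $\ell$, so it leads to the same group $G$ \cite{LS,ST}.

Throughout, $\calU'$ is an ultrafilter on a second set $I'$, and $K_j'$, $n_j'$ ($j\in I'$) are finite fields and positive integers with $\lim_{\calU'}n_j'=\infty$. The objects $q'_j$, $\bfK'$, $\bfM'$, $R'$, $G'$ are defined accordingly. We never assume that the fields $K'_j$ are large.

A set, relation or function is called \emph{internal} if it is an ultraproduct of sets, relations or functions. By \L o\'s's theorem, whatever is defined from internal data by a first-order formula with quantifiers ranging over internal sets is again internal. An internal function from an ultraproduct of finite sets to $\bfK$ has a sum, which is computed coordinatewise. Note that an abstract isomorphism has no a priori reason to respect any of these notions.

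\subsection{On rank ultraproducts}

The following facts are standard. We include the short proofs.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item The function $\rk$ on $\bfM$ (resp.~$R$) is determined by the ring structure.
\item The center of $R$ is $\bfK$.
\item We have $G\cong R^\times/\bfK^\times$, and $\ell(g\bfK^\times)=\min_{z\in\bfK^\times}\rk(zg-1)$.
\item Up to isomorphism, $R$ and $G$ do not change when the $n_i$ are replaced by integers $\tilde n_i$ with $\lim_\calU\tilde n_i/n_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Consider the $w\times w$ diagonal matrix with all diagonal entries equal to $a$. It is a product of a $w\times u$ and a $u\times w$ matrix over the ring if $w\rk(a)<u$, and only if $w\rk(a)\leq u$.

(ii): Let $a\in\M_n(K)$ for a field $K$. Choose a maximal family $v_1,\ldots,v_r$ such that $v_1,av_1,\ldots,v_r,av_r$ are linearly independent. Let $V$ be their span and $W$ a complement of $V$. By maximality, $aw\in Kw+V$ for all $w\in W$. Hence there is a single $z\in K$ with $(a-z)W\subseteq V$, and so $\rank(a-z)\leq4r$. On the other hand, if $b$ kills all $v_k$ and fixes all $av_k$, then $\rank(ba-ab)\geq r$. Applying this in each coordinate proves the claim.

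(iii): A unit of $R$ is represented by matrices of corank $o(n_i)$, and hence also by matrices of determinant one. So $\prod_\calU\SL_{n_i}(K_i)$ maps onto $R^\times/\bfK^\times$, and the rest follows from the definitions.

(iv): For $R$, pad the smaller matrices with zeros. For $G$, use (ii) and (iii).
\end{proof}

\section{On approximate difference operators}\label{sec:operators}

In this section we work in a single matrix ring. Set $t=10^6$, let $n=tm$ for a positive integer $m$, and let $K$ be a field containing an element $\gamma$ of multiplicative order at least $n$.

Let $A$ be the $K$-algebra generated by $x$ and $y$ subject to $yx=\gamma xy$, and let $A_d$ be the span of the monomials $x^ay^b$ with $0\leq a,b\leq d$. Then $\dim A_d=(d+1)^2$ and $A_dA_{d'}\subseteq A_{d+d'}$. The algebra $A$ is contained in the skew field $D=K((x))((y))$ of skew Laurent series. An element $f\in D$ has coefficients $f_{ab}\in K$ ($a,b\in\ints$), and
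\begin{equation}\label{eq:conj}
(x^{-1}fx)_{ab}=\gamma^bf_{ab},\qquad (yfy^{-1})_{ab}=\gamma^af_{ab}.
\end{equation}
We number the coordinates of $K^n$ by $0,\ldots,n-1$ and put $v(k)=0$ for $v\in K^n$ and $k\geq n$. The formula
$$
(\pi(x^ay^b)v)(k)=\gamma^{ak}v(k+b)
$$
defines a homomorphism of algebras $\pi\colon A\to\M_n(K)$.

\begin{lemma}\label{lem:rank}
Let $0\neq P\in A_d$. Any set of rows of $\pi(P)$ with indices less than $n-d$ becomes linearly independent after deleting at most $d$ of them. In particular, $\rank\pi(P)\geq n-2d$.
\end{lemma}

\begin{proof}
Write $P=\sum_bp_b(x)y^b$ and take the least $b$ with $p_b\neq0$. There are at most $d$ indices $k<n$ with $p_b(\gamma^k)=0$. For any other $k<n-d$, the first non-zero entry of row $k$ is in column $k+b$.
\end{proof}

We now extend $\pi$, approximately, to fractions.

\begin{definition}
A matrix $X\in\M_n(K)$ \emph{represents} $f\in D$ \emph{at level} $d\geq1$ if there are $E,P\in A_d$ with $E\neq0$ such that $f=E^{-1}P$ and $\rank(\pi(E)X-\pi(P))\leq d$.
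\end{definition}

\begin{lemma}\label{lem:fractions}
Assume that $X$ and $Y$ represent $f$ and $g$ at level $d$.
\begin{enumerate}[(i)]
\item The matrices $X\pm Y$ and $XY$ represent $f\pm g$ and $fg$ at level $4d$.
\item If $f=0$, then $\rank X\leq3d$. Otherwise $\rank X\geq n-3d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $f=E^{-1}P$ and $g=F^{-1}Q$ be as in the definition. Since $2(3d+1)^2>(4d+1)^2$, for every $H\in A_d$ there are $u,w\in A_{3d}$, not both zero, with $uH=wF$. As $F\neq0$, we have $u\neq0$.

For $H=E$ we get $f\pm g=(uE)^{-1}(uP\pm wQ)$, and $\pi(uE)(X\pm Y)$ differs from $\pi(uP\pm wQ)$ by a matrix of rank at most $2d$. For $H=P$ we get $fg=(uE)^{-1}wQ$, and each of the differences $\pi(uE)XY-\pi(uP)Y$ and $\pi(wF)Y-\pi(wQ)$ has rank at most $d$.

(ii): Apply Lemma \ref{lem:rank} to $E$ if $P=0$, and to $P$ otherwise.
\end{proof}

Applying the lemma to $X-X$, we see that a matrix $X$ represents at most one element of $D$ at level $13m$. If there is one, we call it the \emph{value} $\val(X)$. For example, $\val(\pi(P))=P$ for $P\in A_{13m}$.

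Now we describe the test announced in the introduction. For $0\leq s<t$ let $e_s$ be the diagonal projection onto the coordinates $sm,\ldots,(s+1)m-1$, and set
$$
\calB=\Bigl\{\sum_{0\leq s_2-s_1\leq2}e_{s_1}Xe_{s_2}\Bigm|X\in\M_n(K)\Bigr\}.
$$
Define $w_l\in K^n$ by $w_l(k)=\gamma^{kl}$ ($0\leq k<n$). Let $U$ be the span of the $w_l$ with $0\leq l<5m$. Let $V$ be the span of the $w_l$ with $0\leq l<7m$ and of the last $2m$ standard basis vectors. Fix a matrix $u$ with image $U$ and a matrix $p$ with kernel $V$. Observe that
\begin{equation}\label{eq:shift}
(\pi(x^ay^b)w_l)(k)=\gamma^{bl}w_{l+a}(k)\qquad(k<n-b).
\end{equation}
Hence for every $P$ in
$$
\calP=A_{2m-1}
$$
we have $\pi(P)\in\calB$ and $p\pi(P)u=0$. The next lemma is an approximate converse.

\begin{lemma}\label{lem:test}
Let $X\in\calB$ and let $1\leq r\leq m$ be an integer such that $\rank(pXu)\leq r^2/n$. Then $X$ has a value. If $\val(X)\in\calP$, then
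$$
\rank\bigl(e_1(X-\pi(\val X))\bigr)\leq2r.
$$
\end{lemma}

\begin{proof}
There is a subspace $B$ of dimension at most $r^2/n$ with $XU\subseteq V+B$. The condition $\pi(E)B=0$ amounts to at most $r^2$ linear equations in $E$, so it has a solution $0\neq E\in A_r$. Set $Y=\pi(y^mE)X$.

The entry $X_{k,k+b}$ vanishes unless $-m<b<3m$, and the exponents of $y$ in $y^mE$ lie between $m$ and $2m$. So $Y_{k,k+b}$ vanishes unless $0\leq b<5m$. Moreover, $YU\subseteq\pi(y^mE)V$. By \eqref{eq:shift}, on the coordinates $k<n-4m$ every vector of the latter space agrees with a linear combination of $w_0,\ldots,w_{8m-1}$. Thus for $0\leq l<5m$ there is a polynomial $g_l$ of degree less than $8m$ such that
$$
\sum_{b=0}^{5m-1}Y_{k,k+b}\gamma^{(k+b)l}=g_l(\gamma^k)\qquad(0\leq k<n-5m).
$$
Multiply this equation by $\gamma^{k(5m-l)}$. Since the Vandermonde matrix $(\gamma^{bl})_{0\leq b,l<5m}$ is invertible, we obtain polynomials $p_b$ of degree less than $13m$ with
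$$
\gamma^{5mk}Y_{k,k+b}=p_b(\gamma^k)\qquad(0\leq b<5m,\ 0\leq k<n-5m).
$$
Set $F=x^{5m}y^mE$ and $P=\sum_bp_b(x)y^b$. Both lie in $A_{13m}$, and the first $n-5m$ rows of $\pi(F)X$ and $\pi(P)$ coincide. So $X$ has the value $F^{-1}P$.

Assume that this value lies in $\calP$ and set $Z=X-\pi(\val X)$. Then the first $n-5m$ rows of $\pi(F)Z$ vanish, and hence so do the rows $m,\ldots,2m-1$ of $\pi(E)Z$. The corresponding rows of $\pi(E)$ are supported on the columns $m,\ldots,2m+r-1$, and they have rank at least $m-r$ by Lemma \ref{lem:rank}. Therefore the restrictions of the columns of $Z$ to these $m+r$ coordinates lie in a space of dimension at most $2r$.
\end{proof}

The value of a matrix as in Lemma \ref{lem:test} need not be a polynomial. Nevertheless, a single equation allows us to recognize the elements of $\calP$ and to read off their coefficients. Set $S=\sum_{0\leq a,b<2m}x^ay^b$. For $f,g,h\in D$ and $\mu,\lambda,c\in K$ define
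$$
W(f,g,h;\mu,\lambda,c)=x(f-cS)y-(gx-\lambda xg)y-x(yh-\mu hy).
$$
When matrices are substituted for $f,g,h$, we replace $x,y,S$ by their images under $\pi$.

\begin{lemma}\label{lem:coeff}
Let $\mu,\lambda,c\in K$.
\begin{enumerate}[(i)]
\item If $f,g,h\in D$ and $W(f,g,h;\mu,\lambda,c)=0$, then $f_{ab}=cS_{ab}$ for all $a,b\in\ints$ with $(\gamma^a,\gamma^b)=(\mu,\lambda)$.
\item Conversely, if $f\in\calP$ and $f_{ab}=cS_{ab}$ for all such $a,b$, then there are $g,h\in\calP$ with $W(f,g,h;\mu,\lambda,c)=0$.
\item Let $X,Y,Z$ be matrices with values $f,g,h$. Then $W(X,Y,Z;\mu,\lambda,c)$ has rank at most $n/3$ if $W(f,g,h;\mu,\lambda,c)=0$, and at least $2n/3$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, the coefficient of $x^ay^b$ in $x^{-1}Wy^{-1}$ equals
$$
f_{ab}-cS_{ab}-(\gamma^b-\lambda)g_{ab}-(\gamma^a-\mu)h_{ab}.
$$
This gives (i) and (ii). The expression $W$ is obtained from $f,g,h$ and elements of $A_{13m}$ by ring operations nested to depth at most five. So (iii) follows from Lemma \ref{lem:fractions}, since $3\cdot4^5\cdot13m\leq n/3$.
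\end{proof}

Finally, for $P=\sum_bp_b(x)y^b\in\calP$ let $N(P)\in\M_m(K)$ be the block $e_1\pi(P)e_2$. Explicitly,
\begin{equation}\label{eq:block}
N(P)_{ab}=p_{m+b-a}(\gamma^{m+a})=\sum_{k=0}^{2m-1}P_{k,m+b-a}\,\gamma^{(m+a)k}\qquad(0\leq a,b<m).
\end{equation}
By interpolation, the map $N\colon\calP\to\M_m(K)$ is surjective.

\section{On isomorphisms of rank ultraproducts}\label{sec:rings}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:rings}
Assume that the fields $K_i$ are large and that $R\cong R'$ as abstract rings. Then there are integers $\tilde n_j$ with $\lim_{\calU'}\tilde n_j/n'_j=1$ such that
$$
\prod_\calU\M_{n_i}(K_i)\cong\prod_{\calU'}\M_{\tilde n_j}(K_j').
$$
\end{theorem}

Let $\theta\colon R\to R'$ be an isomorphism. By Lemma \ref{lem:basic}, it preserves $\rk$ and restricts to an isomorphism of fields $\bfK\to\bfK'$. For a function $\varphi$ from a subset of a power of $\bfK$ to $\bfK$, we write $\varphi^\theta$ for the function whose graph is the image under $\theta$ of the graph of $\varphi$.

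We first treat the case that $q_i>n_i=tm_i$ for all $i$, and return to the general case at the end of the section. Let $\gamma_i$ generate $K_i^\times$ and carry out the constructions of Section \ref{sec:operators} in every coordinate. We keep the names $\gamma$, $m$, $e_s$, $\pi$, $N$, etc.~for the resulting internal objects, and write $\bfP$ for the ultraproduct of the spaces $\calP$. Exponents now range over $\prod_\calU\ints$. Set
$$
J=\{\gamma^a\mid0\leq a<2m\},\qquad J_0=\{\gamma^a\mid0\leq a<m\}.
$$
These are internal subsets of $\bfK$. By assigning to $f\in\bfP$ the function $(\gamma^a,\gamma^b)\mapsto f_{ab}$, we identify $\bfP$ with the set of all internal functions $J^2\to\bfK$.

\begin{claim}\label{clm:internal}
The set $J'=\theta(J)$ is internal, and $\varphi\mapsto\varphi^\theta$ is a bijection from the set of internal functions $J^2\to\bfK$ onto the set of internal functions $(J')^2\to\bfK'$.
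\end{claim}

\begin{proof}
Choose $x',y',S',p',u',e_s'\in\bfM'$ representing the images under $\theta$ of the classes of $\pi(x),\pi(y),\pi(S),p,u,e_s$. Let $\calC'\subseteq\bfM'$ be the internal set whose $j$th coordinate consists of all matrices
$$
X=\sum_{0\leq s_2-s_1\leq2}e'_{s_1,j}X_0e'_{s_2,j}\quad(X_0\in\M_{n'_j}(K'_j))
\qquad\text{with}\qquad\rank(p'_jXu'_j)\leq\frac{n_j'}{2t^2}.
$$
Let $X\in\calC'$. The preimage under $\theta$ of its class has a representative $X^\flat\in\bfM$ whose coordinates lie in the sets $\calB$, and $\rk(pX^\flat u)<1/t^2$. By Lemma \ref{lem:test} with $r=m$, almost all coordinates of $X^\flat$ have a value. Let $v(X)$ be the resulting element of the ultraproduct of the skew fields $D$. By Lemma \ref{lem:fractions} it does not depend on the choice of $X^\flat$. Taking for $X_0$ a representative of the image of $\pi(P)$, we see that
\begin{equation}\label{eq:complete}
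\text{every }P\in\bfP\text{ equals }v(X)\text{ for some }X\in\calC'\text{ with }\rk(p'Xu')=0.
\end{equation}

Let $W'$ be the expression $W$ formed with $x',y',S'$. For $X\in\calC'$ and $\mu',\lambda',c'\in\bfK'$, let $C(X,\mu',\lambda',c')$ be the statement that there are $Y,Z\in\calC'$ such that the $j$th coordinate of $W'(X,Y,Z;\mu',\lambda',c')$ has rank less than $n'_j/2$ for almost all $j$. This relation is internal. Since $\theta$ preserves $\rk$, Lemma \ref{lem:coeff}(iii) shows that $C(X,\theta\mu,\theta\lambda,\theta c)$ holds if and only if
$$
W(v(X),g,h;\mu,\lambda,c)=0\quad\text{for some }g,h\in v(\calC').
$$
As $\bfP\subseteq v(\calC')$, parts (i) and (ii) of the same lemma yield the following: $C(X,\theta\mu,\theta\lambda,\theta c)$ implies that
\begin{equation}\label{eq:read}
v(X)_{ab}=cS_{ab}\quad\text{for all }a,b\text{ with }(\gamma^a,\gamma^b)=(\mu,\lambda),
\end{equation}
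and the converse is true if $v(X)\in\bfP$.

We draw three conclusions. Firstly, $J'$ is the set of those $\mu'$ for which $C(0,\mu',1,1)$ fails, so it is internal.

Secondly, $v(X)\in\bfP$ if and only if for all $\mu',\lambda'$ there is $c'$ with $C(X,\mu',\lambda',c')$. Indeed, by \eqref{eq:read} this condition forces $v(X)_{ab}=0$ whenever $S_{ab}=0$. Conversely, it holds for $v(X)\in\bfP$, because the powers $\gamma^a$ with $0\leq a<2m$ are distinct. Hence
$$
\calC_0'=\{X\in\calC'\mid v(X)\in\bfP\}
$$
is internal.

Thirdly, for $X\in\calC_0'$ and $\mu',\lambda'\in J'$, the only $c'$ with $C(X,\mu',\lambda',c')$ is $v(X)^\theta(\mu',\lambda')$. Thus $X\mapsto v(X)^\theta$ is an internal map from $\calC_0'$ to the set of internal functions $(J')^2\to\bfK'$.

By \eqref{eq:complete}, the image of this map is $\{\varphi^\theta\mid\varphi\in\bfP\}$. This set is therefore internal. It contains zero and is closed under changing the value of a function at one point, because $\bfP$ has these properties. By \L o\'s's theorem, almost all of its coordinates have them as well. As the coordinates $J_j'$ of $J'$ are finite, these coordinates contain all functions $(J'_j)^2\to K'_j$.
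\end{proof}

Claim \ref{clm:internal} applies in particular to indicator functions and to functions of one variable. So $J_0'=\theta(J_0)$ is internal. Let $m'_j$ be the cardinality of its $j$th coordinate. We regard $\prod_\calU\M_{m_i}(K_i)$ as the set of internal functions $J_0^2\to\bfK$, and $\prod_{\calU'}\M_{m_j'}(K'_j)$ as the set of internal functions $(J_0')^2\to\bfK'$.

\begin{claim}\label{clm:sums}
For every internal $\varphi\colon J\to\bfK$ we have $\theta(\sum_J\varphi)=\sum_{J'}\varphi^\theta$. Consequently, $T\mapsto T^\theta$ is an isomorphism of rings
$$
\prod_\calU\M_{m_i}(K_i)\to\prod_{\calU'}\M_{m_j'}(K'_j).
$$
\end{claim}

\begin{proof}
Let $c=\sum_J\varphi$ and $\psi(\gamma^a)=\sum_{k=0}^a\varphi(\gamma^k)$. Let $\sigma$ be the permutation of $J$ which lowers the exponent by one modulo $2m$, and let $\delta$ be the indicator function of $\{1\}$. Then $\varphi=\psi-\psi\circ\sigma+c\delta$, whence
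$$
\varphi^\theta=\psi^\theta-\psi^\theta\circ\sigma^\theta+\theta(c)\delta^\theta.
$$
By Claim \ref{clm:internal}, $\psi^\theta$ is an internal function and $\sigma^\theta$ is an internal permutation of $J'$. Summing over $J'$ gives the first assertion. The second follows from it and from Claim \ref{clm:internal}, since each entry of a matrix product is such a sum.
\end{proof}

It remains to compare $m'_j$ with $n'_j$. Here we use the second half of Lemma \ref{lem:test}.

\begin{claim}\label{clm:size}
We have $\lim_{\calU'}m'_j/n'_j=1/t$.
\end{claim}

\begin{proof}
Idempotents of $R'$ are represented by idempotent matrices. So we may assume that $e'_{1,j}$ and $e'_{2,j}$ were chosen as idempotents of rank $r_j=\lfloor n'_j/t\rfloor$. Then we can identify $e'_{1,j}\M_{n'_j}(K'_j)e'_{2,j}$ with $\M_{r_j}(K_j')$ by a linear map which preserves ranks.

For $T\in\prod_\calU\M_{m_i}(K_i)$ let $\iota(T)\in e_1Re_2$ be the class of the matrix with block $T$. Define $\Phi(T^\theta)=\theta(\iota(T))$. This is an additive map onto $e_1'R'e_2'$. By Claim \ref{clm:sums} and Lemma \ref{lem:basic}(i),
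\begin{equation}\label{eq:isom}
t\rk(\Phi(T^\theta))=\rk(T)=\rk(T^\theta),
\end{equation}
where the last two ranks are normalized by $m_i$ and $m'_j$.

We show that $\Phi$ is induced by an internal map. Formula \eqref{eq:block} can be written as
$$
N(P)(\alpha,\beta)=\sum_{\mu\in J}P(\mu,\xi(\alpha,\beta))\,\eta(\alpha,\mu)\qquad(\alpha,\beta\in J_0)
$$
with internal functions $\xi\colon J_0^2\to J$ and $\eta\colon J_0\times J\to\bfK$ which do not depend on $P$. By Claims \ref{clm:internal} and \ref{clm:sums}, $N(P)^\theta$ is given by the same formula in terms of $P^\theta$ and the internal functions $\xi^\theta$, $\eta^\theta$. Hence the map $X\mapsto N(v(X))^\theta$ is internal on $\calC_0'$. It is onto $\prod_{\calU'}\M_{m'_j}(K'_j)$, as $N$ is surjective.

In almost every coordinate, choose in each fiber of this map a matrix $X$ for which $\rank(p'_jXu'_j)$ is minimal. This gives an internal section $\Psi$. Let $X=\Psi(T^\theta)$. By \eqref{eq:complete} and minimality, $\rk(p'Xu')=0$, and so $\rk(pX^\flat u)=0$. Thus Lemma \ref{lem:test} applies to the coordinates of $X^\flat$ with $r=o(n_i)$. It shows that the class of $e_1X^\flat e_2$ is $\iota(N(v(X)))=\iota(T)$. In other words, $e_1'\Psi(T^\theta)e_2'$ represents $\Phi(T^\theta)$.

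So $\Phi$ is induced by maps $\Phi_j\colon\M_{m_j'}(K_j')\to\M_{r_j}(K'_j)$. Fix $0<\varepsilon<1/2$. For almost all $j$ the following two statements hold. Every matrix in $\M_{r_j}(K'_j)$ is within rank distance $\varepsilon r_j$ of the image of $\Phi_j$, and every fiber of $\Phi_j$ has diameter at most $\varepsilon m_j'$. Otherwise a family of counterexamples would contradict the surjectivity of $\Phi$ or \eqref{eq:isom}, respectively.

Over a field with $q$ elements there are at most $q^{2\varepsilon d^2}$ square matrices of size $d$ and rank at most $\varepsilon d$. Counting matrices, we conclude that
$$
(1-2\varepsilon)r_j^2\leq(m_j')^2\qquad\text{and}\qquad(1-2\varepsilon)(m'_j)^2\leq r_j^2
$$
for almost all $j$. As $\varepsilon$ was arbitrary, the claim follows.
\end{proof}

Now we drop the additional assumptions.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
Assume that $n_i<q_i^\kappa$ for almost all $i$, and set $m_i=\lfloor n_i/t\rfloor$. By Lemma \ref{lem:basic}(iv) we may compute $R$ with the dimensions $tm_i$.

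Let $f=(f_i)\in\bfK[z]$ be monic and irreducible of degree $\kappa$, and set $L_i=K_i[z]/(f_i)$. Then $R[z]/(f)$ is the rank ultraproduct of the rings $\M_{tm_i}(L_i)$. Indeed, each of the $\kappa$ components over $K_i$ of a matrix over $L_i$ is a linear combination of its $\kappa$ Galois conjugates, so that the matrix has rank $o(n_i)$ if and only if all its components do. The image $f'$ of $f$ under $\theta$ is irreducible over $\bfK'$. In the same way, $R'[z]/(f')$ is the rank ultraproduct of the rings $\M_{n'_j}(L'_j)$, where $L'_j$ is an extension of $K'_j$ of degree $\kappa$.

The map $\theta$ extends to an isomorphism $R[z]/(f)\to R'[z]/(f')$, to which our three claims apply. We obtain an isomorphism
$$
\prod_\calU\M_{m_i}(L_i)\to\prod_{\calU'}\M_{m'_j}(L'_j),\qquad T\mapsto T^\theta,
$$
where $\lim_{\calU'}m'_j/n'_j=1/t$. All entries of $T$ lie in $\bfK$ if and only if all entries of $T^\theta$ lie in $\bfK'$. Hence $\prod_\calU\M_{m_i}(K_i)\cong\prod_{\calU'}\M_{m'_j}(K'_j)$.

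Passing to matrices of size $t+1$, we get an isomorphism from $\prod_\calU\M_{(t+1)m_i}(K_i)$ to $\prod_{\calU'}\M_{(t+1)m'_j}(K'_j)$. It maps an idempotent whose coordinates have ranks $n_i$ to an idempotent whose coordinates have ranks $\tilde n_j$, say. By Lemma \ref{lem:basic}(i) we have $\lim_{\calU'}\tilde n_j/m'_j=t$, so that $\lim_{\calU'}\tilde n_j/n'_j=1$. The corners cut out by the two idempotents are isomorphic, and they are the rings in the theorem.
\end{proof}

\section{On isomorphisms of metric ultraproducts}\label{sec:groups}

We are now ready for the classification of the groups $G$.

\begin{theorem}\label{thm:groups}
Assume that the fields $K_i$ are large. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $G\cong G'$ as abstract groups.
\item $R\cong R'$ as abstract rings.
\item $\bfM\cong\prod_{\calU'}\M_{\tilde n_j}(K_j')$ for some integers $\tilde n_j$ with $\lim_{\calU'}\tilde n_j/n'_j=1$.
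\item $\bfG\cong\prod_{\calU'}\PSL_{\tilde n_j}(K_j')$ for some integers $\tilde n_j$ with $\lim_{\calU'}\tilde n_j/n'_j=1$.
\end{enumerate}
\end{theorem}

The proof uses two results from the literature. The first is Theorem 1.1 of \cite{LS}, combined with the Lipschitz equivalence of the conjugacy length and the projective rank length.

\begin{theorem}[Liebeck--Shalev \cite{LS}]\label{thm:LS}
There is an absolute constant $C$ with the following property. If $n\geq3$, $g\in\SL_n(q)$ and $k\rank(zg-1)\geq Cn$ for all non-zero scalars $z$, then every element of $\PSL_n(q)$ is a product of $k$ conjugates of the image of $g$.
\end{theorem}

\begin{theorem}[Golubchik \cite{Golubchik}]\label{thm:Gol}
Let $B$ and $B'$ be associative unital rings, let $k,l\geq4$, and assume that $\GL_k(B)\cong\GL_l(B')$. Then there are central idempotents $e\in\M_k(B)$ and $e'\in\M_l(B')$ such that $e\M_k(B)$ is isomorphic to $e'\M_l(B')$ and $(1-e)\M_k(B)$ is anti-isomorphic to $(1-e')\M_l(B')$.
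\end{theorem}

To apply the latter, we have to lift isomorphisms from $G$ to $R^\times$. This is done by a discrete version of the monodromy principle.

\begin{lemma}\label{lem:lift}
If $G\cong G'$, then $R^\times\cong(R')^\times$.
\end{lemma}

\begin{proof}
Let $\alpha\colon G\to G'$ be an isomorphism. If $\ell(g)<1/k$, then the products of $k$ conjugates of $g$ do not exhaust $G$, since a unipotent Jordan block gives an element of length one. The same then holds for $\alpha(g)$, and Theorem \ref{thm:LS} yields $\ell(\alpha(g))\leq C/k$. So $\alpha$ is continuous, and so is $\alpha^{-1}$.

Hence there is $\varepsilon>0$ such that, for every $g\in R^\times$ with $\rk(g-1)\leq\varepsilon$, the element $\alpha(g\bfK^\times)$ has a lift $\beta(g)\in(R')^\times$ with $\rk(\beta(g)-1)<1/3$. A scalar $z$ with $\rk(z-1)<1$ equals $1$. Therefore this lift is unique, and $\beta(gh)=\beta(g)\beta(h)$ whenever all three terms are defined.

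Call a sequence of units $1=g_0,g_1,\ldots,g_r$ a \emph{chain} if $\rk(g_k-g_{k-1})\leq\varepsilon/2$ for all $k$, and attach to it the product $\beta(g_0^{-1}g_1)\cdots\beta(g_{r-1}^{-1}g_r)$. We show that every unit is the end of a chain, and that the product is trivial if $g_r=1$.

Fix an integer $d\geq2/\varepsilon$ and arbitrary units $g_0,\ldots,g_r$, represented by invertible matrices. In a given coordinate, fix an increasing flag of subspaces $U_s$ of dimensions $\lfloor sn/d\rfloor$ ($0\leq s\leq d$). Choose a decreasing flag of subspaces $V_s$ of the complementary dimensions uniformly at random. With probability at least $4^{-d}$ we have $U_s\cap V_s=0$ for all $s$. Moreover, the expected number of vectors in $g_kU_s\cap V_s$ is at most two. So we can choose the $V_s$ complementary to the $U_s$ and such that all these intersections have dimension bounded in terms of $d$ and $r$.

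Let $f_s\in R$ be given by the projections onto $U_s$ along $V_s$. Then the elements $h_{s,k}=g_kf_s+1-f_s$ are units, and
$$
h_{0,k}=1,\quad h_{d,k}=g_k,\quad\rk(h_{s,k}-h_{s-1,k})\leq1/d,\quad\rk(h_{s,k}-h_{s,k-1})\leq\rk(g_k-g_{k-1}).
$$
In particular, each $g_k$ is the end of a chain. If the $g_k$ themselves form a chain with $g_r=1$, then $h_{s,0}=h_{s,r}=1$ for all $s$, and every square of the grid $(h_{s,k})$ has diameter at most $\varepsilon$. The product around each square is then trivial, and hence so is the product attached to the chain.

It follows that the product attached to a chain depends only on its end. Concatenating chains, we see that this defines a homomorphism $R^\times\to(R')^\times$, which agrees with $\beta$ near $1$. In the same way $\alpha^{-1}$ gives a homomorphism in the opposite direction. Both compositions are the identity near $1$. As $\varepsilon$ can be taken arbitrarily small above, every neighborhood of $1$ generates the unit group. So the two homomorphisms are mutually inverse.
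\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(i)$\Rightarrow$(ii): By Lemma \ref{lem:basic}(iv) we may assume that all dimensions are divisible by four. Then $R$ and $R'$ are rings of $4\times4$ matrices over unital rings, and their centers are fields. By Lemma \ref{lem:lift} and Theorem \ref{thm:Gol}, they are isomorphic or anti-isomorphic. In the second case, compose with transposition.

(ii)$\Rightarrow$(iii): This is Theorem \ref{thm:rings}.

(iii)$\Rightarrow$(iv): For $n\geq3$ every element of $\SL_n(q)$ is a commutator in $\GL_n(q)$ \cite{Thompson}. So $\bfG$ is the commutator subgroup of $\bfM^\times$ modulo its center, and likewise on the other side.

(iv)$\Rightarrow$(i): By Theorem \ref{thm:LS}, the elements of length zero of an algebraic ultraproduct are exactly those which do not normally generate it. So the given isomorphism descends to the metric ultraproducts. Now apply Lemma \ref{lem:basic}(iv).
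\end{proof}

The change of dimensions in (iii) cannot be omitted. For instance, $\bfM$ determines the parity of $n_i$ along $\calU$, whereas $R$ does not. Let us illustrate how numerical invariants can be read off from the theorem.

\begin{corollary}
If the fields $K_i$ are large and $G\cong G'$, then $\lim_\calU n_i/q_i=\lim_{\calU'}n_j'/q_j'$ in $[0,\infty]$.
\end{corollary}

\begin{proof}
Let $k,l$ be positive integers. We have $kn\geq lq$ if and only if there is $a\in\M_k(\M_n(q))$ such that, for every central $z$, the element $a-z$ annihilates $l$ pairwise orthogonal non-zero idempotents. This is a first-order property of the ring $\M_n(q)$. So the claim follows from Theorem \ref{thm:groups}(iii).
\end{proof}

\begin{remark}\label{rmk:small}
The size of the fields enters only through the element $\gamma$ of order at least $n$, which has to lie in an extension of bounded degree. We do not know whether Theorems \ref{thm:rings} and \ref{thm:groups} remain true when $\log n_i/\log q_i$ tends to infinity, for example over a fixed finite field.
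\end{remark}

\end{document}
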